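\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\abar}{\bar a}\newcommand{\bbar}{\bar b}\newcommand{\cbar}{\bar c}
\newcommand{\dbar}{\bar d}\newcommand{\ebar}{\bar e}\newcommand{\gbar}{\bar g}
\newcommand{\ubar}{\bar u}\newcommand{\wbar}{\bar w}\newcommand{\xbar}{\bar x}
\newcommand{\ybar}{\bar y}\newcommand{\zbar}{\bar z}
\newcommand{\Looq}{\ensuremath{L_{\omega_1,\omega}(Q)}}
\newcommand{\QMi}{\textup{QM5}\ensuremath{^\infty}}
\newcommand{\K}{\mathcal K}\newcommand{\C}{\mathcal C}
\newcommand{\cont}{\mathfrak c}
\newcommand{\monster}{\mathfrak M}
\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\qps}{quasiminimal pregeometry structure}
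\newcommand{\hps}{homogeneous pregeometry structure}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\title{Large quasiminimal structures and excellence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, above the continuum, all the axioms of Zilber's quasiminimal
excellent classes follow from quasiminimality for $\Looq$, after an expansion
by definitions and constants. First-order quasiminimality gives the same
conclusion up to elementary equivalence. Hence the Hanf number for the
existence of quasiminimal models is exactly $(2^{\aleph_0})^+$.
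\end{abstract}

\section{Introduction}

An uncountable structure is \emph{quasiminimal} if each of its first-order
definable subsets is countable or co-countable. Zilber \cite{Zil} gave a list
of axioms under which a class of such structures is categorical in every
uncountable cardinal; see also Kirby's account \cite{Kir10}. The list has since
been shortened. Bays, Hart, Hyttinen, Kes\"al\"a and Kirby \cite{BHHKK} derived
the excellence axiom from the others, and Haykazyan \cite{Hay16} found a proof
of categoricity which bypasses excellence. Vasey \cite{Vas} removed the
exchange axiom and recast the remainder in terms of abstract elementary
classes. All of these results assume some form of homogeneity over countable
closed sets.

A second line of work starts from quasiminimality alone. Pillay and Tanovi\'c
\cite{PT} showed that a quasiminimal structure of cardinality at least
$\aleph_2$ has a definable generic type and carries a pregeometry. Haykazyan
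\cite{Hay17} proved that a countable theory with a quasiminimal model of
cardinality $\beth_{\omega_1}$ has arbitrarily large ones, and obtained
excellent classes when the theory is $\omega$-stable.

In this paper we show that the two lines meet just above the continuum. Let $M$
be a structure of cardinality greater than $2^{\aleph_0}$ in a countable
language. If the subsets of $M$ definable in $\Looq$ are all countable or
co-countable, then an expansion of $M$ by definitions and constants satisfies
all the axioms, and the $\Looq$-theory of $M$ is uncountably categorical. If
$M$ is merely quasiminimal, then it is elementarily equivalent to such a
structure. This lowers $\beth_{\omega_1}$ to $(2^{\aleph_0})^+$, which is
optimal, and adds excellence to the conclusion with no stability hypothesis.
We also determine what happens in \cite{BHHKK} when homogeneity over closed
sets is dropped, and we list the possible sets of cardinalities of the
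quasiminimal models of a countable theory.

The main idea is to compare tuples by their behaviour over independent
parameters, as one does with germs of definable functions or parallel types in
stability theory. In Proposition~\ref{equiv} we prove that homogeneity over
infinite-dimensional closed sets holds exactly when every tuple has an
independent copy with the same germ. In a structure larger than the continuum,
such copies exist by counting. Their existence can also be approximated by
first-order sentences, so compactness applies. The theorem of \cite{BHHKK} then
supplies categoricity. The same threshold occurs in a theorem of Baldwin,
Laskowski and Shelah \cite{BLS}, that an $\aleph_1$-categorical atomic class
with a model of cardinality $(2^{\aleph_0})^+$ is $\omega$-stable. There
categoricity is a hypothesis.

Kirby \cite{Kir23} records the question of whether a quasiminimal structure of
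cardinality at least $\aleph_2$ must be excellent. He reports that the answer
is negative, notes that even quasiminimality in the sense of automorphisms
seems to be insufficient, and asks which behaviours are possible.
Theorems~\ref{main} and~\ref{fo} and the examples of Section~\ref{examples}
address this. In particular, from $\aleph_2$ on, the automorphism version
differs from excellence only by the naming of constants. We do not know whether
$Q$ can be omitted from condition (a) of Theorem~\ref{main}. Our theorems about
large structures do not apply to the complex exponential field, whose
cardinality is exactly $2^{\aleph_0}$.

\section{Statement of main results}

Languages are countable, tuples are finite, and $\cont=2^{\aleph_0}$. The
quantifier $Q$ means ``there are uncountably many'', and $L(Q)$ is first-order
logic with $Q$ added. Formulas of $\Looq$ have finitely many free variables and
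finitely many parameters. As in \cite{BHHKK}, $\tp$ denotes quantifier-free
type. A \emph{partial embedding} is a map which preserves these types.

\begin{defn}
An $L$-structure $M$ with a pregeometry $\cl$ is a \emph{\qps} if it satisfies
the following axioms of \cite{BHHKK}.
\begin{enumerate}[QM1.]
\item Whether $a\in\cl(\bbar)$ depends only on $\tp(a\bbar)$.
\item The dimension of $M$ is infinite.
\item Finite sets have countable closure.
\item If $g$ is a partial embedding from a countable closed set $H$ onto a
closed set $H'$, and $a\notin H$, $a'\notin H'$, then $g\cup\{a\mapsto a'\}$ is
a partial embedding.
\item Let $g:H\to H'$ be as in QM4, or let $H=H'=\emptyset$. Every partial
embedding of the form $g\cup\{\bbar\mapsto\bbar'\}$ extends to any given
$a\in\cl(H\bbar)$.
\end{enumerate}
We write \QMi\ for the restriction of QM5 to infinite-dimensional $H$. We call
$M$ a \emph{\hps} if it satisfies QM1--QM4 and is \emph{homogeneous}: every
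finite partial embedding of $M$ into itself extends to any given element.
\end{defn}

Every \qps\ is homogeneous \cite[Lemma~2.2]{BHHKK}. For a \qps\ $M$, let
$\K(M)$ be the class generated from $M$ and its closed substructures by
isomorphisms and by unions of chains of closed embeddings. We use the following
result, whose last sentence comes from \cite[Lemma~5.1]{Kir10}.

\begin{fact}[{\cite[Theorem~2.3]{BHHKK}}]\label{bhhkk}
The class $\K(M)$ has exactly one member of each dimension, up to isomorphism.
Its members satisfy QM1 and QM3--QM5, their closed substructures are again
members, and isomorphisms between them preserve closure. If $N\in\K(M)$ and
$X\subs N$, then all elements outside $\cl(X)$ are conjugate under $\Aut(N/X)$.
\end{fact}

Now let $M$ be a \hps, and let $\Gamma$ be the set of types of tuples from $M$.
We define $\C(M)$ to be the class of $L$-structures $N$ such that:
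\begin{enumerate}[(C1)]
\item every tuple from $N$ has its type in $\Gamma$;
\item if $q(x,\ybar)\in\Gamma$ and $\bbar\in N$ realises the restriction of $q$
to $\ybar$, then $q(x,\bbar)$ is realised in $N$;
\item $\cl(\bbar)$ is countable for all $\bbar\in N$, where $a\in\cl(\bbar)$ is
decided from $\tp(a\bbar)$ just as in $M$.
\end{enumerate}
When $M$ is a \qps, these are the infinite-dimensional members of $\K(M)$.

\begin{theorem}\label{dich}
Let $M$ be a \hps. Then $\C(M)$ is the class of models of an $\Looq$-sentence,
and the following hold.
\begin{enumerate}[(i)]
\item If $M$ satisfies \QMi, then $\C(M)$ has exactly one member of each
infinite dimension, up to isomorphism. Each uncountable member becomes a \qps\
on naming countably many constants.
\item Otherwise, $\C(M)$ has a member of infinite cardinality $\lambda$ if and
only if $\lambda\le\cont$. It has $2^\lambda$ non-isomorphic members of
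cardinality $\lambda$ whenever $\lambda\le\cont<2^\lambda$.
\end{enumerate}
In particular, \QMi\ holds whenever $|M|>\cont$, and it is equivalent to the
categoricity of $\C(M)$ in any one cardinal $\lambda\ge\cont$.
\end{theorem}

Our other results assume neither a pregeometry nor any homogeneity. Call an
uncountable structure \emph{essentially excellent} if it can be expanded to a
\qps\ by adding countably many constants and countably many relations, the
latter being $\Looq$-definable without parameters.

\begin{theorem}\label{main}
For an $L$-structure $M$ with $|M|>\cont$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every subset of $M$ definable with parameters in $\Looq$ is countable or
co-countable.
\item For every countable $A\subs M$, the group $\Aut(M/A)$ has a co-countable
orbit.
\item $M$ is essentially excellent.
\end{enumerate}
When they hold, the $\Looq$-theory of $M$ is axiomatised by a single sentence
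and has exactly one model of each uncountable cardinality. If we assume only
$|M|\ge\aleph_2$, then (b) and (c) are still equivalent and still have this
consequence.
\end{theorem}

\begin{theorem}\label{fo}
Let $M$ be quasiminimal with $|M|>\cont$. In every uncountable cardinality
there is an essentially excellent structure with the same $L(Q)$-theory as $M$.
\end{theorem}

\begin{cor}\label{spectrum}
For a countable first-order theory $T$, the cardinalities of the quasiminimal
models of $T$ form one of the classes
\[\emptyset,\qquad\{\aleph_1\},\qquad
\{\lambda\mid\aleph_1\le\lambda\le\cont\},\qquad
\{\lambda\mid\aleph_1\le\lambda\}.\]
Each of these occurs.
\end{cor}

We first deduce these statements from the propositions of the later sections.

\begin{proof}[Proof of Theorem~\ref{dich}]
The sentence is given by Lemma~\ref{class}, and (i) is Proposition~\ref{cat}.
Suppose \QMi\ fails in $M$. By Proposition~\ref{equiv} it fails throughout
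$\C(M)$, so by Proposition~\ref{large} no member is larger than $\cont$. The
rest of (ii) is Propositions~\ref{continuum} and~\ref{many}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fact~\ref{bhhkk} gives (c)$\Rightarrow$(b). A set definable over $A$ is a union
of orbits of $\Aut(M/A)$, so (b)$\Rightarrow$(a). Suppose that (a) holds and
$|M|>\cont$, or that (b) holds and $|M|\ge\aleph_2$. By
Proposition~\ref{infinitary}, an expansion $M^+$ of $M$ by countably many
$\Looq$-definable relations is a \hps\ satisfying \QMi. Now
Theorem~\ref{dich}(i) gives (c).

In the sentence defining $\C(M^+)$, replace each new symbol by its definition,
and add the conjunct $Qx\,(x=x)$. Any model of the resulting sentence expands
to an uncountable member of $\C(M^+)$. Conversely, by Lemma~\ref{class}(iii),
every uncountable member of $\C(M^+)$ is $\Looq$-equivalent to $M^+$. So it
interprets the new symbols by their definitions, and its reduct is a model of
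the sentence. Thus the sentence axiomatises the $\Looq$-theory of $M$, and it
is categorical in each uncountable cardinal by Theorem~\ref{dich}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fo} and Corollary~\ref{spectrum}]
For the theorem, apply Theorem~\ref{dich}(i) to the structure $N$ of
Proposition~\ref{firstorder}, and take reducts to $L$.

Uncountable elementary substructures of quasiminimal structures are
quasiminimal, so the class in the corollary is an initial segment of the
uncountable cardinals. If it contains $\aleph_2$, then it contains $\cont$ by
Propositions~\ref{firstorder} and~\ref{continuum}. If it contains $\cont^+$,
then it is unbounded by the theorem. The four possibilities are realised by the
random graph, dense linear orders without endpoints, Example~\ref{indep} and
algebraically closed fields. For the second of these, the lexicographic order
$\omega_1\times\mathbb Q$ is quasiminimal. In a larger quasiminimal order,
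Fact~\ref{pt} and Lemma~\ref{pregeom} would give $a\ne b$ with
$\tp(ab)=\tp(ba)$, which is absurd.
\end{proof}

\section{Models and types}

Until the end of Section~\ref{small}, $M$ is a \hps. Replacing $L$ by a
language with one relation symbol for each quantifier-free formula, we may
assume that $L$ is relational.

We write $B\ind_A C$ if $\dim(\bbar/AC)=\dim(\bbar/A)$ for every tuple $\bbar$
from $B$. As in any pregeometry, this relation is symmetric, monotone and
transitive, and is unaffected by taking closures. By QM1, it is preserved by
partial embeddings.

\begin{lemma}\label{move}
\begin{enumerate}[(i)]
\item If $\tp(\bbar)=\tp(\bbar')$, and $\abar,\abar'$ are $n$-tuples
independent over $\bbar,\bbar'$ respectively, then
$\tp(\bbar\abar)=\tp(\bbar'\abar')$.
\item Let $A\subs D$ be finite, let $\cbar\ind_A D$, and let $\abar$ be a tuple
of length $\dim(\cbar/A)$ independent over $D$. Then there is $\cbar'$ with
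$\tp(\cbar'/D)=\tp(\cbar/D)$ and $\cl(A\cbar')=\cl(A\abar)$.
\item If $H$ is closed and infinite-dimensional, then every type over a finite
subset of $H$ which is realised in $M$ is realised in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may take $n=1$. By homogeneity, QM1 and QM3, going back and forth
extends $\bbar\mapsto\bbar'$ to a partial embedding of $\cl(\bbar)$ onto
$\cl(\bbar')$. Now use QM4. For (ii), a basis of $\cbar$ over $A$ is
independent over $D$, so by (i) it has the same type over $D$ as $\abar$.
Extend this partial embedding to $\cbar$, and use QM1. For (iii), apply (ii)
with $D=A$ and with $\abar$ in $H$.
\end{proof}

\begin{lemma}\label{class}
\begin{enumerate}[(i)]
\item The finite partial embeddings between two members of $\C(M)$ form a
back-and-forth system. In particular, the countable members are isomorphic.
\item Each $N\in\C(M)$ is a \hps\ with $\C(N)=\C(M)$, and its
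infinite-dimensional closed subsets lie in $\C(M)$. The class $\C(M)$ is
defined by an $\Looq$-sentence.
\item Finite partial embeddings between uncountable members preserve all
$\Looq$-formulas. In an uncountable member, such a formula with parameters
$\bbar$ defines a subset of $\cl(\bbar)$ or the complement of one.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from (C1) and (C2), and $M\in\C(M)$ by homogeneity. The
pregeometry axioms, QM1, QM2, homogeneity and Lemma~\ref{move}(i) involve
finitely many elements at a time, so they pass from $M$ to $N$. The last of
these implies QM4. By Lemma~\ref{move}(iii), infinite-dimensional closed
subsets satisfy (C2). Hence also $\Gamma$ is countable, and so (C1)--(C3) can
be expressed in $\Looq$.

Part (iii) is an induction on formulas. If the truth of $\phi(x,\ybar)$ depends
only on types, then by Lemma~\ref{move}(i) the formula $\phi(x,\bbar)$ holds of
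all or none of the elements outside $\cl(\bbar)$. Which case occurs depends
only on $\tp(\bbar)$, and this decides $Qx\,\phi(x,\bbar)$.
\end{proof}

\section{Germs of types}

\begin{defn}
Let $A\subs M$ be finite. Tuples $\cbar,\cbar'$ \emph{have the same germ over}
$A$, written $\cbar\sim_A\cbar'$, if
\[\tp(\cbar\dbar/A)=\tp(\cbar'\dbar/A)\quad\text{for every $\dbar$ with }
\dbar\ind_A\cbar\cbar'.\]
We say that $M$ has the \emph{germ property} if for every finite $A$ and every
$\cbar$ there is $\cbar'$ with $\cbar'\sim_A\cbar$ and $\cbar'\ind_A\cbar$.
\end{defn}

By Lemma~\ref{class}(i), whether $\cbar\sim_A\cbar'$ holds depends only on
$\tp(A\cbar\cbar')$, in any member of $\C(M)$. So the germ property holds in
all members or in none.

\begin{lemma}\label{test}
Let $H\supseteq A$ be closed and infinite-dimensional, with
$\cbar\cbar'\ind_A H$. Then $\cbar\sim_A\cbar'$ if and only if
$\tp(\cbar/H)=\tp(\cbar'/H)$. Consequently $\sim_A$ is an equivalence relation.
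\end{lemma}
\begin{proof}
One direction is clear. For the other, let $\dbar\ind_A\cbar\cbar'$. Any tuple
from $H$ independent over $A$ is independent over $A\cbar\cbar'$. So by
Lemma~\ref{move}(ii) there is $\dbar'\in H$ with the same type as $\dbar$ over
$A\cbar\cbar'$. Then
\[\tp(\cbar\dbar/A)=\tp(\cbar\dbar'/A)=\tp(\cbar'\dbar'/A)=\tp(\cbar'\dbar/A).\]
For transitivity, choose one $H$ independent over $A$ from all three tuples
together.
\end{proof}

Under the germ property, the joint independence in the definition of $\sim_A$
can be weakened to separate independence.

\begin{lemma}\label{separate}
Suppose $M$ has the germ property, and let $A$ be finite.
\begin{enumerate}[(i)]
\item If $\abar$ has length $\dim(\cbar/A)$ and is independent over $A\cbar$,
then there is $\cbar^*\in\cl(A\abar)$ with $\cbar^*\sim_A\cbar$.
\item If $\cbar_1\sim_A\cbar_2$, $\cbar_1\ind_A\dbar$ and $\cbar_2\ind_A\dbar$,
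then $\tp(\cbar_1\dbar/A)=\tp(\cbar_2\dbar/A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $\cbar'$ from the germ property. It has the same type over $A$ as
$\cbar$, hence the same dimension. Move it into $\cl(A\abar)$ by
Lemma~\ref{move}(ii), with $D=A\cbar$.

For (ii), use (i) to choose $\cbar^*\sim_A\cbar_1$ with
$\cbar^*\ind_A\cbar_1\cbar_2\dbar$. For $i=1,2$ we have $\cbar^*\sim_A\cbar_i$
and $\dbar\ind_A\cbar_i\cbar^*$. Hence
$\tp(\cbar_i\dbar/A)=\tp(\cbar^*\dbar/A)$.
\end{proof}

Recall that $\tp(\cbar/H)$ \emph{does not split} over a finite $B\subs H$ if,
for $\dbar,\dbar'\in H$, the equality $\tp(\dbar/B)=\tp(\dbar'/B)$ implies
$\tp(\cbar\dbar/B)=\tp(\cbar\dbar'/B)$. This remains true when $B$ is enlarged.

\begin{prop}\label{equiv}
The following are equivalent, and they hold in all members of $\C(M)$ or in
none.
\begin{enumerate}[(a)]
\item $M$ has the germ property.
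\item For each countable, closed, infinite-dimensional $H$ and each $\cbar$,
there is a finite subset of $H$ over which $\tp(\cbar/H)$ does not split.
\item $M$ satisfies \QMi.
\end{enumerate}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). Choose a finite $A\subs H$ with $\cbar\ind_A H$. Since $H$
is infinite-dimensional, Lemma~\ref{separate}(i) gives $\ebar\in H$ with
$\ebar\sim_A\cbar$. We show that $\tp(\cbar/H)$ does not split over $A\ebar$.

Let $\dbar,\dbar'\in H$ have the same type over $A\ebar$. We may append $\ebar$
to both. By homogeneity there is $\cbar_1$ with
$\tp(\cbar_1\dbar'/A\ebar)=\tp(\cbar\dbar/A\ebar)$. Then
$\cbar_1\sim_A\ebar\sim_A\cbar$. Also $\cbar_1\ind_A\dbar'$, because
$\cbar\ind_A\dbar$, and $\cbar\ind_A\dbar'$, because $\dbar'\in H$. By
Lemma~\ref{separate}(ii),
\[\tp(\cbar\dbar'/A)=\tp(\cbar_1\dbar'/A)=\tp(\cbar\dbar/A).\]

(b)$\Rightarrow$(c). This is the argument of \cite[Section~5]{BHHKK}, carried
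out for a single $H$. Let $g,H,\bbar,\bbar',a$ be as in \QMi, and denote images
under $g$ by primes. Choose a finite $A\subs H$ such that $\tp(\bbar a/H)$ does
not split over $A$, $\bbar\ind_A H$ and $a\in\cl(A\bbar)$. Choose $a'$ with
$\tp(A\bbar a)=\tp(A'\bbar'a')$.

Let $\dbar\in H$, and let $\dbar_0$ be a basis of $\dbar$ over $A$. Then
$\dbar_0$ is independent over $A\bbar a$, and by QM1 $\dbar_0'$ is independent
over $A'\bbar'a'$. By Lemma~\ref{move}(i) and homogeneity there is $\ebar$ with
\[\tp(A\bbar a\dbar_0\ebar)=\tp(A'\bbar'a'\dbar_0'\dbar').\]
Now $\ebar\in\cl(A\dbar_0)\subs H$ and
$\tp(A\ebar)=\tp(A'\dbar')=\tp(A\dbar)$. By non-splitting,
$\tp(A\bbar a\dbar)=\tp(A\bbar a\ebar)=\tp(A'\bbar'a'\dbar')$. So
$g\cup\{\bbar a\mapsto\bbar'a'\}$ is a partial embedding.

(c)$\Rightarrow$(a). Let $\abar$ be a basis of $\cbar$ over $A$. Choose a
countable, closed, infinite-dimensional $H\supseteq A$ and a tuple $\abar'$ of
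the same length as $\abar$, such that $\abar\abar'$ is independent over $H$.
The map $\mathrm{id}_H\cup\{\abar\mapsto\abar'\}$ is a partial embedding, and
by \QMi\ it extends to $\cbar$. The image $\cbar'$ lies in $\cl(A\abar')$. So
$\cbar'\ind_A\cbar$, and $\cbar'\sim_A\cbar$ by Lemma~\ref{test}.
\end{proof}

\begin{prop}\label{large}
If $|M|>\cont$, then $M$ has the germ property, and so satisfies \QMi.
\end{prop}
\begin{proof}
Given $A$ and $\cbar$, choose a countable, closed, infinite-dimensional
$H\supseteq A$. By QM3 the dimension of $M$ exceeds $\cont$. So there are
tuples $\abar_i$ of length $\dim(\cbar/A)$, for $i<\cont^+$, which are jointly
independent over $H$. Choose $\cbar_i\in\cl(A\abar_i)$ realising
$\tp(\cbar/A)$. There are at most $\cont$ types over $H$, so
$\tp(\cbar_i/H)=\tp(\cbar_j/H)$ for some $i\ne j$. Then
$\cbar_j\ind_A\cbar_i$, and $\cbar_j\sim_A\cbar_i$ by Lemma~\ref{test}. Take
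$\cbar'$ with $\tp(\cbar\cbar'/A)=\tp(\cbar_i\cbar_j/A)$.
\end{proof}

\section{Categoricity}\label{small}

\begin{prop}\label{cat}
If $M$ satisfies \QMi, then $\C(M)$ has exactly one member of each infinite
dimension, and each uncountable member becomes a \qps\ on naming countably many
constants.
\end{prop}
\begin{proof}
Let $N_0$ be the countable member of $\C(M)$. Fix an infinite-dimensional
closed $H\subs N_0$ over which $N_0$ has infinite dimension. By
Lemma~\ref{class}, any $N\in\C(M)$ has a closed subset which we may identify
with $N_0$. Let $N_H$ be the expansion of $N$ by constants for $H$, with the
pregeometry $X\mapsto\cl(HX)$. It inherits QM1--QM4. Its closed sets contain
$H$, and its types over the empty set are types over $H$. So each instance of
QM5 for $N_H$ is an instance of \QMi\ for $N$, and holds by
Proposition~\ref{equiv}. Thus $N_H$ is a \qps.

Put $\K=\K((N_0)_H)$. Then $\K\subs\K(N_H)$. By Fact~\ref{bhhkk}, both classes
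have exactly one member of each dimension, so $N_H\in\K$. Hence an uncountable
$N$ is determined by its dimension.

For existence, take a member of $\K$ of uncountable dimension $\kappa$. Each of
its finite subsets lies in a closed substructure isomorphic to $(N_0)_H$. So
its $L$-reduct satisfies (C1) and (C2). The closure of a tuple in the sense of
(C3) is contained in its closure in the sense of $\K$, so it is countable. The
reduct is therefore a member of $\C(M)$ of cardinality, and hence dimension,
$\kappa$.
\end{proof}

Up to the continuum, models exist without any further hypothesis. The
construction follows the method of Shelah \cite{She} and of Baldwin and
Laskowski \cite{BL}, who use it to build atomic models of pseudo-minimal
theories. We give the details because we need closures to remain countable.

\begin{prop}\label{continuum}
The class $\C(M)$ has a member of each infinite cardinality $\lambda\le\cont$.
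\end{prop}
\begin{proof}
By passing to closed subsets, it suffices to treat $\lambda=\cont$. Let
$(a_\eta)_{\eta\in S}$ be a finite independent family in $M$. For $d$ in its
closure there is a least $s\subs S$ with $d\in\cl\{a_\eta\mid\eta\in s\}$,
called the \emph{support} of $d$. A \emph{configuration on $S$} is such a
family, together with a finite subset $D$ of its closure containing it, and an
injective labelling of $D$. Each element is labelled by a pair $(s,i)$, where
$s$ is its support and $i<\omega$, and $a_\eta$ has label $(\{\eta\},0)$. An
injection $\sigma:S\to S'$ \emph{embeds} $D$ in a configuration $D'$ on $S'$ if
$(s,i)\mapsto(\sigma(s),i)$ defines a partial embedding of all of $D$ into $D'$.

Any index $\eta\in S$ can be duplicated. Take a new index $\eta'$ and an
element $a_{\eta'}$ outside the closure of $D$. By Lemma~\ref{move}(i) and
homogeneity, there is a partial embedding $f$ defined on $D$ which sends
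$a_\eta$ to $a_{\eta'}$ and fixes the elements whose supports omit $\eta$. Let
$\sigma$ replace $\eta$ by $\eta'$ and fix the other indices. If $d$ has label
$(s,i)$, then $f(d)$ has support $\sigma(s)$ by QM1, and we label it
$(\sigma(s),i)$. Both the inclusion and $\sigma$ now embed $D$ in $D\cup f(D)$.

List the types $q(x,\ybar)\in\Gamma$ for which $x\in\cl(\ybar)$ as
$q_0,q_1,\ldots$. We build configurations $D_n$ on the sets $2^n$ of binary
sequences of length $n$, so that:
\begin{enumerate}
\item every $\sigma:2^n\to2^{n+1}$ such that $\sigma(\eta)$ extends $\eta$ for
all $\eta$ embeds $D_n$ in $D_{n+1}$;
\item if $\bbar$ is the image of a tuple from $D_n$ under one of these
embeddings, $k\le n$, and $\bbar$ realises the restriction of $q_k$ to $\ybar$,
then $q_k(x,\bbar)$ is realised in $D_{n+1}$.
\end{enumerate}
Start with one independent element. Given $D_n$, duplicate each $\eta\in2^n$ in
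turn, and rename the two copies $\eta0$ and $\eta1$. This secures item~1. Then
add the finitely many elements required by item~2, giving unused labels to
those which are new.

For finite $s\subs2^\omega$ and $i<\omega$, call $(s,i)$ a \emph{point} if, for
some $n$, restriction to $n$ is injective on $s$ and $(s|n,i)$ labels an
element of $D_n$. We say that this element represents the point. By item~1, a
point is represented at all later stages. Let $\bbar$ be a tuple of points, and
let $t$ be the union of their first coordinates. Once restriction to $n$ is
injective on $t$, the natural map $t|n\to t|(n+1)$ extends to some $\sigma$ as
in item~1. So the type of the tuple representing $\bbar$ is constant from the
first such stage at which $\bbar$ is represented. These types make the set of
points into an $L$-structure $N$ of cardinality $\cont$ satisfying (C1).

We check (C2) over $\bbar$. The type of an element outside $\cl(\bbar)$ is
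realised by $(\{\eta\},0)$ for any $\eta\notin t$. For $q_k$, item~2 gives a
realisation in $D_{n+1}$ for large $n$. Its support is contained in $t|(n+1)$,
so it represents a point $(s,i)$ with $s\subs t$, and this point realises
$q_k(x,\bbar)$. Finally, if a point $(s,i)$ lies in $\cl(\bbar)$, then
$s|n\subs t|n$ for all large $n$, so $s\subs t$. There are only countably many
such points, which gives (C3).
\end{proof}

\begin{prop}\label{many}
If \QMi\ fails and $\lambda\le\cont<2^\lambda$, then $\C(M)$ has $2^\lambda$
non-isomorphic members of cardinality $\lambda$.
\end{prop}
\begin{proof}
Note that $\lambda$ is uncountable. Take $N\in\C(M)$ of dimension $\lambda$,
and $A,\cbar$ in $N$ for which the germ property fails. Then
$\dim(\cbar/A)>0$. Choose $H$, and $\abar_i$ and $\cbar_i$ for $i<\lambda$, as
in the proof of Proposition~\ref{large}. For $Y\subs\lambda$ of cardinality
$\lambda$, let $N_Y$ be the closure of $H$ and the $\abar_i$ with $i\in Y$.

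We claim that $\tp(\cbar_i/H)$ is realised in $N_Y$ if and only if $i\in Y$.
Suppose that $i\notin Y$ and that $\cbar'\in N_Y$ realises it. Then
$\cbar'\ind_A H$ by QM1, and $\cbar_i\ind_A H\cbar'$. So
$\cbar_i\cbar'\ind_A H$, and Lemma~\ref{test} gives $\cbar'\sim_A\cbar_i$. As
$\cbar'\ind_A\cbar_i$ and $\tp(\cbar_i/A)=\tp(\cbar/A)$, this contradicts the
choice of $\cbar$.

Thus no two of the $N_Y$ are isomorphic over $H$. There are
$\lambda^{\aleph_0}=\cont$ maps from $H$ into a set of cardinality $\lambda$,
so at most $\cont$ of the $N_Y$ lie in any one isomorphism class. Since
$2^\lambda>\cont$, there are $2^\lambda$ classes.
\end{proof}

\section{Quasiminimal structures}

In this section $M$ is an arbitrary $L$-structure with $|M|\ge\aleph_2$. A
\emph{fragment} is a countable set $F$ of $\Looq$-formulas which contains the
atomic formulas and is closed under subformulas, change of variables, finite
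Boolean operations, $\exists$ and $Q$. We say that $M$ is
\emph{$F$-quasiminimal} if every subset defined by a formula of $F$ with
parameters is countable or co-countable.

Let $M_F$ be the expansion of $M$ by a relation symbol for each formula of $F$,
and let $T_F$ be its first-order theory. This theory has quantifier
elimination. For each of its formulas $\phi(x,\ybar)$ there is another, which
we write $Qx\,\phi(x,\ybar)$, having the intended meaning in $M_F$. In other
models of $T_F$ this is only notation. We abbreviate $Qx_1\cdots Qx_n$ to
$Q\xbar$.

\begin{fact}[{Pillay and Tanovi\'c \cite{PT}; see also
\cite[Section~2]{Hay17}}]\label{pt}
If $M$ is quasiminimal and $|M|\ge\aleph_2$, then for each first-order
$\phi(x,\ybar)$ the set of $\bbar$ such that $\phi(M,\bbar)$ is uncountable is
first-order definable with parameters.
\end{fact}

By induction, every $L(Q)$-formula is then equivalent in $M$ to a first-order
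formula with parameters. So $M$ is $L(Q)$-quasiminimal.

In a model of $T_F$, let $\cl(A)$ be the set of elements which satisfy some
$\phi(x,\bbar)$ with $\bbar\in A$ and $\neg Qx\,\phi(x,\bbar)$. The next lemma
is also essentially in \cite{PT}.

\begin{lemma}\label{pregeom}
Suppose $M$ is $F$-quasiminimal. In every model of $T_F$, the operator $\cl$ is
a pregeometry satisfying QM1 and QM4, and
\begin{equation}\label{generic}
\phi(\abar,\bbar)\leftrightarrow Q\xbar\,\phi(\xbar,\bbar)
\quad\text{whenever $\abar$ is independent over $\bbar$.}
\end{equation}
In $M_F$ it also satisfies QM2 and QM3.
\end{lemma}
\begin{proof}
According to $T_F$, the quantifier $Q$ commutes with negation and conjunction.
So $a\notin\cl(\bbar)$ if and only if
$\phi(a,\bbar)\leftrightarrow Qx\,\phi(x,\bbar)$ for all $\phi$. By induction,
\eqref{generic} holds whenever each $a_i$ lies outside
$\cl(\bbar a_1\ldots a_{i-1})$. Finite character, monotonicity,
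$A\subs\cl(A)$, QM1 and QM4 are clear. We suppress parameters from $A$ in the
rest of the proof.

For transitivity, let $b\in\cl(A)$ and $a\in\cl(Ab)$ be witnessed by $\psi(y)$
and $\phi(x,b)$. Then $a$ satisfies
\[\chi(x):=\exists y\,\bigl(\psi(y)\wedge\neg Qx'\,\phi(x',y)\wedge\phi(x,y)\bigr).\]
A countable union of countable sets is countable, so $T_F$ proves
$\neg Qy\,\psi\to\neg Qx\,\chi$. Hence $a\in\cl(A)$.

If exchange fails, there are $a\notin\cl(A)$ and $b\notin\cl(Aa)$ with
$a\in\cl(Ab)$, witnessed by $\phi(x,b)$ say. Put
$\theta(x,y):=\phi(x,y)\wedge\neg Qx'\,\phi(x',y)$. Then $QxQy\,\theta$ holds
by \eqref{generic}. So the same is true in $M$ for some choice of parameters,
and there are $\aleph_1$ elements $a_i\in M$ with $\theta(a_i,M)$ co-countable.
Since $|M|\ge\aleph_2$, some $b'$ lies in all these sets. Then $\theta(M,b')$
is uncountable, contrary to the definition of $\theta$.

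In $M_F$, the closure of a finite set is a countable union of countable sets.
This gives QM3, and hence QM2.
\end{proof}

Call $\theta(\zbar,\ybar)$ \emph{bounded in $\zbar$} if it is a conjunction of
formulas $\phi_i(z_i,\ybar)\wedge\neg Qz\,\phi_i(z,\ybar)$, one for each
variable $z_i$. Thus $\cbar\in\cl(\bbar)$ exactly when $\theta(\cbar,\bbar)$
holds for some such $\theta$.

A large quasiminimal structure need not be homogeneous, so
Proposition~\ref{large} does not apply to it. However, the counting argument
still gives enough first-order information.

\begin{prop}\label{firstorder}
Let $M$ be quasiminimal with $|M|\ge\aleph_2$, and let $F=L(Q)$. There is a
countable model $N$ of $T_F$ which is a \hps. Every uncountable member of
$\C(N)$ has the form $M'_F$, where $M'$ is quasiminimal and has the same
$L(Q)$-theory as $M$. If $|M|>\cont$, then $N$ can be chosen to satisfy \QMi.
\end{prop}
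\begin{proof}
Let $\monster$ be an $\aleph_0$-saturated model of $T_F$. It is homogeneous,
and it is infinite-dimensional since the formulas $\phi(x,\bbar)$ with
$Qx\,\phi(x,\bbar)$ are finitely satisfiable. By closing under witnesses, we
obtain a countable $N\preccurlyeq\monster$ with the same two properties. By
Lemma~\ref{pregeom}, any such $N$ is a \hps.

Let $N'\in\C(N)$ be uncountable. By Lemma~\ref{class}(i), it is a model of
$T_F$, and its pregeometry is the one defined before Lemma~\ref{pregeom}. If
$\neg Qx\,\phi(x,\bbar)$ holds in $N'$, then $\phi(N',\bbar)\subs\cl(\bbar)$ is
countable. Otherwise, for the same reason, $\phi(N',\bbar)$ is co-countable. So
$N'$ is quasiminimal and $Q$ has its intended meaning there. By induction on
the formulas of $F$, we have $N'=M'_F$ for the $L$-reduct $M'$. This has the
same $L(Q)$-theory as $M$.

Now assume $|M|>\cont$. For $\chi(\ubar,\ybar,\wbar)$ bounded in $\ubar$ and
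any $\phi(\zbar,\ubar,\wbar)$, put
\[\varepsilon_{\chi,\phi}(\zbar,\zbar',\wbar):=
Q\ybar\,\forall\ubar\,\bigl(\chi(\ubar,\ybar,\wbar)\to
(\phi(\zbar,\ubar,\wbar)\leftrightarrow\phi(\zbar',\ubar,\wbar))\bigr).\]

\begin{claim}
If $\theta(\zbar,\xbar,\wbar)$ is bounded in $\zbar$, and $\varepsilon$ is a
finite conjunction of formulas $\varepsilon_{\chi,\phi}$, then $T_F$ contains
\[\forall\wbar\,Q\xbar\,Q\xbar'\,\forall\zbar\,\bigl(\theta(\zbar,\xbar,\wbar)\to
\exists\zbar'\,(\theta(\zbar',\xbar',\wbar)\wedge
\varepsilon(\zbar,\zbar',\wbar))\bigr).\]
\end{claim}

To prove the claim, work in $M_F$ and fix a value $\ebar$ for $\wbar$. Choose a
countable, closed, infinite-dimensional $H$ containing $\ebar$. To each value
$\abar$ of $\xbar$ associate the countable set
\[S(\abar)=\{\tp(\cbar/H)\mid M_F\models\theta(\cbar,\abar,\ebar)\}.\]
There are at most $\cont$ such sets, and the dimension of $M_F$ exceeds
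$\cont$. So there are $\abar,\abar'$ with $\abar\abar'$ independent over $H$
and $S(\abar)=S(\abar')$.

Given $\cbar$ with $\theta(\cbar,\abar,\ebar)$, choose $\cbar'$ with
$\theta(\cbar',\abar',\ebar)$ and $\tp(\cbar'/H)=\tp(\cbar/H)$. We check that
each $\varepsilon_{\chi,\phi}(\cbar,\cbar',\ebar)$ holds. Take a value
$\bbar\in H$ for $\ybar$ which is independent over $\ebar$. Since
$\cbar\cbar'\in\cl(\ebar\abar\abar')$, it is independent over
$\ebar\cbar\cbar'$. So by \eqref{generic} we may evaluate $Q\ybar$ at $\bbar$.
All solutions of $\chi(\ubar,\bbar,\ebar)$ lie in $H$, and $\cbar$ and $\cbar'$
agree over $H$, as required. Applying \eqref{generic} to $\abar\abar'$ now
proves the claim.

Return to $\monster$, and let $\ebar,\cbar$ be any tuples. Let $\abar$ be a
basis of $\cbar$ over $\ebar$, choose $\theta$ bounded in $\zbar$ with
$\theta(\cbar,\abar,\ebar)$, and choose $\abar'$ of the same length independent
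over $\ebar\abar$. By the claim, \eqref{generic} and saturation, there is
$\cbar'$ satisfying $\theta(\cbar',\abar',\ebar)$ and every
$\varepsilon_{\chi,\phi}(\cbar,\cbar',\ebar)$. The first condition gives
$\cbar'\ind_{\ebar}\cbar$.

Suppose $\dbar\ind_{\ebar}\cbar\cbar'$. Let $\bbar$ be a basis of $\dbar$ over
$\ebar$, and choose $\chi$ bounded in $\ubar$ with $\chi(\dbar,\bbar,\ebar)$.
Then $\bbar$ is independent over $\ebar\cbar\cbar'$, so \eqref{generic} gives
$\phi(\cbar,\dbar,\ebar)\leftrightarrow\phi(\cbar',\dbar,\ebar)$ for every
$\phi$. Thus $\cbar'\sim_{\ebar}\cbar$.

In building $N$, we now also add such a $\cbar'$ for each pair $\ebar,\cbar$
from $N$. Then $N$ has the germ property, and Proposition~\ref{equiv} gives
\QMi.
\end{proof}

When quasiminimality is assumed for all of $\Looq$, there is no need to change
the structure.

\begin{prop}\label{infinitary}
Suppose that $M$ satisfies (a) of Theorem~\ref{main} and $|M|>\cont$, or that
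it satisfies (b) and $|M|\ge\aleph_2$. Then for some fragment $F$, the
structure $M_F$ is a \hps\ satisfying \QMi.
\end{prop}
\begin{proof}
In both cases $M$ is $F$-quasiminimal for every fragment $F$. Write $\cl_F$ for
the pregeometry of $M_F$. For each tuple $\bbar$, there is an element lying
outside $\cl_F(\bbar)$ for all $F$ at once. In the first case this is because
there are only $\cont$ formulas. In the second, any element of the co-countable
orbit of $\Aut(M/\bbar)$ will do. So we can choose $g_1,g_2,\ldots$ such that
each $\gbar_n=(g_1,\ldots,g_n)$ is $\cl_F$-independent for every $F$.

We build fragments $F_0\subs F_1\subs\cdots$, starting with $L(Q)$. Given
$F_k$, do the following for all $m,n<\omega$. Let $\beta(\zbar,\xbar)$, with
$\zbar$ of length $m$ and $\xbar$ of length $n$, be an $\Looq$-formula
expressing $\zbar\in\cl_{F_k}(\xbar)$. For each $m$-tuple $\cbar$ from the
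countable set $\cl_{F_k}(\gbar_n)$, choose a formula
$\iota_{\cbar}(\zbar,\xbar)$ true of $\cbar\gbar_n$ such that all
$\cbar'\gbar_n$ satisfying it have the same $\Looq$-type. This is possible: we
take the conjunction of $\beta$ with countably many formulas, which separate
$\cbar$ from the inequivalent tuples of $\cl_{F_k}(\gbar_n)$. Let $F_{k+1}$ be
a fragment containing $F_k$, all the $\iota_{\cbar}$, and the formulas
\begin{equation}\label{cover}
\forall\zbar\,\Bigl(\beta(\zbar,\xbar)\to
\bigvee_{\cbar}\iota_{\cbar}(\zbar,\xbar)\Bigr).
\end{equation}
Put $F=\bigcup_kF_k$, and work in $M_F$ from now on.

By \eqref{generic}, every independent $n$-tuple $\abar$ has the same type as
$\gbar_n$. In particular it satisfies \eqref{cover}. Any
$\dbar\in\cl_F(\abar)$ lies in some $\cl_{F_k}(\abar)$, so
$\iota(\dbar,\abar)$ holds for one of the chosen formulas $\iota$. For each
$\psi\in F$, the tuple $\gbar_n$ satisfies $\forall\zbar\,(\iota\to\psi)$ or
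$\forall\zbar\,(\iota\to\neg\psi)$, and these formulas belong to $F$. Hence
\begin{equation}\label{isolate}
\tp(\dbar'\abar')=\tp(\dbar\abar)\quad\text{whenever $\abar'$ is independent
and $\iota(\dbar',\abar')$ holds.}
\end{equation}

We can now prove homogeneity. Let $\tp(\bbar)=\tp(\bbar')$ and $c\in M$. If
$c\notin\cl_F(\bbar)$, take any $c'\notin\cl_F(\bbar')$. Otherwise, let $\abar$
be a subtuple of $\bbar$ which is a basis, and let $\abar'$ be the
corresponding subtuple of $\bbar'$. Choose $\iota$ as above for
$\dbar=\bbar c$. The formula $\exists z\,\iota(\bbar z,\abar)$ belongs to $F$,
so there is $c'$ with $\iota(\bbar'c',\abar')$. By \eqref{isolate},
$\tp(\bbar c)=\tp(\bbar'c')$. With Lemma~\ref{pregeom}, this shows that $M_F$
is a \hps.

In the first case, Proposition~\ref{large} finishes the proof. In the second,
we verify the germ property for given $A$ and $\cbar$. Let $n=\dim(\cbar/A)$,
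and let $H\supseteq A$ be countable, closed and infinite-dimensional. Choose
$a_1,a_1',\ldots,a_n,a_n'$ in turn, each outside the closure of $H$ and the
earlier ones. We can arrange that $a_i$ lies in the co-countable orbit of
$\Aut(M/Ha_1\ldots a_{i-1})$, and $a_i'$ in that of
$\Aut(M/Ha_1'\ldots a_{i-1}')$. An automorphism over $H$ matching the first
$i-1$ terms carries the one orbit to the other. So by induction some
$\sigma\in\Aut(M/H)$ sends $\abar$ to $\abar'$, and it is an automorphism of
$M_F$. Choose $\cbar_1\in\cl_F(A\abar)$ realising $\tp(\cbar/A)$. Then
$\sigma(\cbar_1)\ind_A\cbar_1$, and $\sigma(\cbar_1)\sim_A\cbar_1$ by
Lemma~\ref{test}. Homogeneity gives the required copy of $\cbar$, and
Proposition~\ref{equiv} gives \QMi.
\end{proof}

\section{Examples}\label{examples}

The bound $\aleph_2$ in Theorem~\ref{main} is necessary, since
$\omega_1\times\mathbb Q$ satisfies (b) but not (c); see \cite{Kir23}. Kirby
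also reports there that arbitrarily large quasiminimal structures can fail (b),
so in Theorem~\ref{fo} we cannot expect $M$ itself to be essentially excellent.
We now show that the bound $\cont$ and the use of constants are necessary as
well. The construction is a quasiminimal variant of an example of Shelah,
described in \cite[Chapter~17]{Bal}.

Let $P$ be a countably infinite set, and let $X=(X_i)_{i\in I}$ be a family of
infinite, co-infinite subsets of $P$. Write $=^*$ for equality up to a finite
set. Let $G_i$ be the group, under symmetric difference, of those $Y\subs P$
which are finite or satisfy $Y=^*X_i$. The structure $M_X$ is the disjoint
union of $P$ and the sets $C_i=\{i\}\times G_i$. It has a predicate for $P$, an
equivalence relation on the complement of $P$ whose classes are the $C_i$, and
the ternary relation
\[R\bigl((i,Y),(i,Z),p\bigr)\iff p\in Y\sd Z.\]
Write $\delta(c,d)=\{p\mid R(c,d,p)\}$. For finite $s\subs I$, let $M_s$ be the
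union of $P$ and the $C_i$ with $i\in s$. An isomorphism $M_s\to M_t$ is given
by a permutation $\pi$ of $P$, a bijection $k\mapsto k'$ from $s$ to $t$ with
$\pi(X_k)=^*X_{k'}$, and elements $Z_k\in G_{k'}$. It sends $(k,Y)$ to
$(k',\pi(Y)\sd Z_k)$.

\begin{example}\label{indep}
Let $|I|=\cont$ and let $X$ be an independent family. This means that any
intersection of finitely many of the $X_i$ and the complements of finitely many
others is infinite. We show that $M_X$ satisfies (a) of Theorem~\ref{main}, but
that its first-order theory has no quasiminimal model of cardinality greater
than $\cont$.

Call a finite partial map $f$ \emph{good} if it extends to an isomorphism
$M_s\to M_t$. We may take $s$ to index exactly the classes meeting the domain
of $f$. Clearly $f$ has good extensions to all elements of $M_s$. We claim that
$f\cup\{c\mapsto c'\}$ is good for any $c\in C_i$ and $c'\in C_j$ with
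$i\notin s$ and $j\notin t$.

Let $\pi$ and the $Z_k$ describe the isomorphism. Choose a finite $P_0\subs P$
which contains the points of $P$ in the domain of $f$, and contains $Y$ or
$Y\sd X_k$ for each $(k,Y)$ in that domain. Let $W$ be a cell of the partition
of $P$ generated by the $X_k$ with $k\in s$. By independence, $X_i$ cuts
$W\minus P_0$ into two infinite pieces, and $X_j$ does the same to
$\pi(W\minus P_0)$. So there is a permutation $\pi'$ which agrees with $\pi$ on
$P_0$, has $\pi'(X_k)=\pi(X_k)$ for $k\in s$, and has $\pi'(X_i)=^*X_j$.
Keeping the $Z_k$, and choosing $Z_i$ so that $c$ goes to $c'$, proves the
claim.

Good maps define an equivalence relation on tuples. It has countably many
classes, since by the claim each is represented in the union of $P$ and a fixed
countably infinite collection of the $C_i$. Let $M^+$ be the expansion of $M_X$
by a relation for each of these classes of tuples. Let $\cl(A)$ be the union of
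$P$ and the $C_i$ which meet $A$. By the claim, $M^+$ is a \hps. So $M_X$
satisfies (a) by Lemma~\ref{class}(iii).

The first-order theory of $M_X$ says that, for each $c\notin P$:
\begin{itemize}
\item the map $\delta(c,-)$ is injective on the class of $c$, and its range
contains every singleton from $P$;
\item its range differs from that of $\delta(d,-)$ for every $d$ in another
class.
\end{itemize}
In any model, then, each class is at least as large as $P$. So in a
quasiminimal model $P$ is countable, and each class has cardinality at most
$\cont$. If some class is co-countable, the model has cardinality at most
$\cont$. Otherwise the classes are all countable, and they give distinct
countable families of subsets of $P$. There are only $\cont$ such families, so
again the model has cardinality at most $\cont$.

Thus $\cont$ cannot be lowered in any of our theorems, and $M^+$ falls under
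Theorem~\ref{dich}(ii).
\end{example}

\begin{example}
As in Shelah's example, Martin's axiom implies that the class $\C(M^+)$ above
is categorical in every uncountable $\lambda<\cont$. So the condition
$\cont<2^\lambda$ in Theorem~\ref{dich}(ii) cannot be dropped in ZFC.

Indeed, in any member of $\C(M^+)$ the closure of a tuple is isomorphic to some
$M_s$, and the added relations are determined by this isomorphism. So a member
of cardinality $\lambda$ is determined by its reduct, which has the form $M_Y$
for an independent family $(Y_i)_{i<\lambda}$. Given another such family
$(Y_i')_{i<\lambda}$, consider pairs $(\rho,u)$, where $\rho$ is a finite
partial injection of $P$ and $u\subs\lambda$ is finite. An extension of
$(\rho,u)$ may enlarge both coordinates, but each new pair $p\mapsto p'$ must
satisfy $p\in Y_i\Leftrightarrow p'\in Y_i'$ for all $i\in u$. Conditions with
the same $\rho$ are compatible, so the order is ccc. By independence, it is
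dense to put any given point in the domain or range of $\rho$, and clearly it
is dense to put any given index in $u$. A filter meeting these $\lambda$ dense
sets gives a permutation $\pi$ with $\pi(Y_i)=^*Y_i'$ for all $i$. Hence
$M_Y\cong M_{Y'}$.
\end{example}

\begin{example}
Let $|I|>\cont$, and let all the $X_i$ be the same set $X_0$. Permuting the
classes and translating within them shows that $M_X$ satisfies (b) of
Theorem~\ref{main}. So it is essentially excellent. However, no expansion by
automorphism-invariant relations alone is a \qps.

Suppose that there were one. The complement of $P$ is a single uncountable
orbit, so QM1, QM3 and QM4 force $\cl(\emptyset)=P$. Likewise
$C_i\subs\cl(b)$ for $b=(i,\emptyset)$. Every permutation of $P$ with finite
support extends to an automorphism, so every permutation $\pi$ of $P$ is a
partial embedding. Choose $\pi$ with $\pi(X_0)\notin G_i$. By QM4,
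$\pi\cup\{b\mapsto b\}$ is a partial embedding. By QM5 it extends to
$(i,X_0)$. The image $a'$ then satisfies $\delta(b,a')=\pi(X_0)$, which is
impossible.

So constants are needed in Theorem~\ref{main}. Moreover, the expansion $M_F$
given by Proposition~\ref{infinitary} satisfies \QMi\ but not QM5. The
hypothesis of Theorem~\ref{dich}(i) is therefore strictly weaker than that of
Fact~\ref{bhhkk}.
\end{example}

\end{document}
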